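\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\core}{{\cal C}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Soliton Transmission through Arbitrary Nonlocal Defects
beyond the Linear Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a soliton of width $\gamma\gg1$ of the discrete nonlinear
Schr\"odinger equation which hits an arbitrary finite graph inserted in a
chain. For all but finitely many momenta we prove that its transmission
coefficient differs from the plane-wave value by a term of order
$\gamma^{-2}$, and we compute this term, nonlinear part included, from the
linear scattering states. The remainder is of order $\gamma^{-3}$ up to
logarithms. The result holds until times $\gamma^{4-\eta}$, for any $\eta>0$,
far beyond the time $\gamma^2$ on which the nonlinearity reshapes the
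outgoing waves.
\end{abstract}

\maketitle

\section{Introduction}

Arrays of optical waveguides and condensates in optical lattices are described
by the discrete nonlinear Schr\"odinger equation (DNLSE), and their links can
be arranged in many ways. A finite graph inserted in a chain then acts on
solitons as a mirror, a splitter or a filter. To use it in this way one has to
know which fraction of the soliton goes through, and with what accuracy.

Burioni, Cassi, Sodano, Trombettoni and Vezzani studied this question for
graphs attached at one site \cite{chaos}, and then for loops, bubbles and pairs
of links attached at two sites \cite{source}. Following \cite{cao,mfm}, they
replaced a soliton of large width $\gamma$ by a linear plane wave, and found
that the resulting coefficients agree well with simulations. The plane-wave
problem is now well understood for any finite graph \cite{childs,gerrard}.
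The replacement itself rests on a comparison of time scales, which gives
neither the size of the error nor its dependence on the nonlinearity.

The rigorous results known to us concern the continuum equation, where the role
of $\gamma$ is played by the velocity $V$ of a soliton of unit width. For a
repulsive delta impurity, Holmer, Marzuola and Zworski \cite{hmz} justified the
linear value with an error close to $V^{-1/2}$. Datchev and Holmer \cite{dh}
lowered the error to almost $V^{-1}$, and Adami, Cacciapuoti, Finco and Noja
\cite{acfn} treated star graphs. These results hold for a number of nonlinear
time units of order $\log V$. On the basis of simulations \cite{hmz2}, the
true error was conjectured in \cite{hmz} to be of order $V^{-2}$.

Here we prove the inverse-square law for the DNLSE with any inserted graph,
and we find its coefficient. The law holds for $\gamma^{2-\eta}$ nonlinear time
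units instead of a logarithmic number. The collision is described by an
envelope expansion, justified in the manner of \cite{ksm}. After the collision
we do not compare the solution with an approximate one, which is the step that
produces the logarithm in \cite{hmz,dh,acfn}. We show directly that almost no
mass can turn back. For this we combine two known tools: almost monotone
observables \cite{ss,mmt}, and quartic corrections to quadratic functionals
\cite{ckstt,sohinger}. On the homogeneous chain such corrections were used by
Bernier \cite{bernier}, and they allowed Bernier and Faou \cite{bf} to follow a
slow traveling wave over the same time scale as ours.

Section II defines the model and states the result. Section III contains the
proof and the application to the graphs of \cite{source}. Section IV collects
the conclusions and the questions left open.

\section{The DNLSE on a chain with an inserted graph}

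Let a finite graph be linked in any way to the sites $0,\dots,\bar n$ of an
infinite chain. These sites and the graph form the {\em core} $\core$. The
chain sites $-n$ and $\bar n+n$, with $n\ge1$, form the {\em leads} $\ell=1$
and $\ell=2$. On both leads $n$ thus grows away from the core, and $n=0$
corresponds to the terminal sites $o_1=0$ and $o_2=\bar n$. With $A$ the
adjacency matrix of the network, the DNLSE is
\begin{equation}
i\,\partial_t\psi=H\psi+\Lambda|\psi|^2\psi,\qquad H=-\tfrac12A,\qquad
\Lambda=\lambda/\gamma .
\label{dnls}
\end{equation}
It conserves the $\ell^2$ norm, and we take $\|\psi\|=1$. We write $H_\core$
for the restriction of $H$ to the core and $e_\ell$ for the unit vector at
$o_\ell$. We shall only use that $H_\core$ is real and symmetric, so weighted
links and on-site energies are allowed in the core.

Initially $\psi$ vanishes on the inserted graph, and at the site $j$ of the
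chain it equals
\begin{equation}
\psi_j(0)={\cal K}\,f\Big(\frac{j-\xi_0}{\gamma}\Big)e^{ik(j-\xi_0)},
\qquad \xi_0<0,
\label{init}
\end{equation}
where ${\cal K}$ normalizes $\psi$. The profile $f$ is real and smooth,
$\int f^2=1$, and $f$ and each of its derivatives are $O(e^{-\mu|y|})$ for some
$\mu>0$. We put
\[
K=\int f'^2dy,\qquad I=\int f^4dy,\qquad E=-\cos k,\qquad v=\sin k .
\]
The solitons of \cite{source} have $f=(2/\pi)^{1/4}e^{-y^2}$,
$\pi/2<k<\pi$ and $\lambda=2\sqrt\pi\,|\cos k|$, so that $K=1$ and
$\lambda I=2|\cos k|$. The reflection and transmission coefficients $R(t)$ and
$T(t)$ are the masses $\sum_n|\psi_n(t)|^2$ of the leads 1 and 2.

We call $k\in(0,\pi)$ {\em regular} if $k\ne\pi/2$ and $E$ is not an eigenvalue
of $H$ in $\ell^2$. An eigenvector with $|E|<1$ vanishes on the leads, so it
is an eigenvector of $H_\core$. Hence all but finitely many $k$ are regular.

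For regular $k$ the square linear system
\begin{equation}
(H_\core-E)Y-\tfrac12e^{ik}\sum_\ell\nu_\ell e_\ell=\mbox{given},\qquad
Y(o_\ell)-\nu_\ell=\mbox{given}
\label{system}
\end{equation}
has exactly one solution $(Y,\nu_1,\nu_2)$. Indeed, if the right-hand sides
vanish, the imaginary part of the scalar product with $Y$ gives
$v\sum|\nu_\ell|^2=0$. Then $Y$, extended by zero, solves $HY=EY$, and so
$Y=0$. It follows that there are unique solutions $u,\tilde u$ of $Hu=Eu$,
analytic near $k$, of the form
\begin{equation}
\begin{array}{lll}
u_n=e^{-ikn}+r\,e^{ikn},\quad&\tilde u_n=s\,e^{ikn}&\mbox{on lead 1},\\[2pt]
u_n=s\,e^{ikn},&\tilde u_n=e^{-ikn}+\tilde r\,e^{ikn}\quad&\mbox{on lead 2}.
\end{array}
\label{states}
\end{equation}
The scattering matrix is symmetric and unitary \cite{childs}. This is why the
same $s$ occurs in both states, and why $R_0=|r|^2=|\tilde r|^2$ and
$T_0=|s|^2$ add up to one. The linear approximation of \cite{source} is
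$T\approx T_0(k)$. Our result is the following, with primes on $T_0$ denoting
derivatives in $k$.

\medskip\noindent{\bf Theorem.} {\em Fix the inserted graph, the profile $f$,
a real $\lambda$, a regular $k$, and numbers $\eta>0$, $N\ge2$. Let
$\gamma\log^2\gamma\le|\xi_0|\le\gamma\log^N\gamma$. There is a constant $C$
such that, as $\gamma\to\infty$,
\begin{equation}
T(t)=T_0+\frac1{\gamma^2}\Big[\frac K2\,T_0''+\lambda I\,B\Big]
+O\Big(\frac{\log^C\gamma}{\gamma^3}\Big)
\label{main}
\end{equation}
uniformly for $2|\xi_0|/v\le t\le\gamma^{4-\eta}$, where
\begin{equation}
B=\frac{T_0'}{v}\Big(\frac12+R_0\Big)
+\frac2v\im\Big[\bar s\sum_{j\in\core}\tilde u_j|u_j|^2u_j\Big]
+\frac{T_0}{v^2}\re\Big[(1+R_0)\,re^{ik}+T_0\,\tilde re^{ik}
+\frac{r^2e^{2ik}}{2\cos k}\Big].
\label{B}
\end{equation}
On the same time interval, $1-R(t)-T(t)$ and the differences $T(t)-T(t')$ are
$O(\gamma^{-6}\log^C\gamma)$.}

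\section{Transmission coefficients}

We set $\ep=1/\gamma$ and $t_1=|\xi_0|/v$. We shift the time so that the motion
starts at $-t_1$ and the collision takes place around $t=0$. Constants $C$ do
not depend on $\gamma$, $\xi_0$ or $t$. The symbol $O_*(\ep^m)$ stands for
$O(\ep^m\log^C\gamma)$, and $O(\ep^\infty)$ for a quantity which is $O(\ep^m)$
for every $m$.

\subsection{The collision}

Let $x=\ep n$, $\tau=\ep t$ and $\tau_1=\ep t_1$. We look for an approximate
solution $\Psi=\ep^{1/2}e^{-iEt}\Phi$, with $\Phi=U(\tau)$ on the core and
\begin{equation}
\Phi_{\ell,n}=a\,e^{-ikn}+b\,e^{ikn}
+\ep^2\big(c\,e^{-3ikn}+d\,e^{3ikn}\big)
\label{ansatz}
\end{equation}
on the leads. The envelopes $a,b,c,d$ are functions of $(x,\tau)\in{\mathbb
R}^2$, one set for each lead. With
$L_qh(x)=-\frac12[e^{iq}h(x+\ep)+e^{-iq}h(x-\ep)]-Eh(x)$, we require
\begin{align}
i\ep\,\partial_\tau a&=L_{-k}a+\lambda\ep^2(|a|^2+2|b|^2)a,&
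i\ep\,\partial_\tau b&=L_{k}b+\lambda\ep^2(|b|^2+2|a|^2)b,\label{ab}\\
i\ep\,\partial_\tau c&=L_{-3k}c+\lambda a^2\bar b,&
i\ep\,\partial_\tau d&=L_{3k}d+\lambda b^2\bar a,\label{cd}
\end{align}
and, on the core,
\begin{equation}
i\ep\,\partial_\tau U=(H_\core-E)U-\tfrac12\sum_\ell\Phi_{\ell,1}e_\ell
+\lambda\ep^2|U|^2U,\qquad U(o_\ell)=\Phi_{\ell,0}.
\label{coreeq}
\end{equation}
These equations account for all terms of Eq.~(\ref{dnls}) except those terms of
$\lambda\ep^2|\Phi|^2\Phi$ which contain $c$ or $d$. The latter carry a factor
$\ep^4$.

We expand the shifts by Taylor's formula and solve
Eqs.~(\ref{ab})--(\ref{coreeq}) in powers of $\ep$, writing
$a=\sum\ep^ma_m$ and so on, with $\tau_1$ treated as a parameter.
Eqs.~(\ref{ab}) become
\begin{equation}
\begin{aligned}
(\partial_\tau-v\partial_x)a&=i\ep\big[\tfrac12\cos k\;\partial_x^2a
-\lambda(|a|^2+2|b|^2)a\big]+\cdots,\\
(\partial_\tau+v\partial_x)b&=i\ep\big[\tfrac12\cos k\;\partial_x^2b
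-\lambda(|b|^2+2|a|^2)b\big]+\cdots,
\end{aligned}
\label{transport}
\end{equation}
where the dots are higher derivatives multiplied by $\ep^2,\ep^3,\dots$
Once the lower orders are known, the order $m$ is found in four steps.
\begin{enumerate}
\item On lead 2 we take $a_m=0$. On lead 1 we take $a_0=f(-x-v\tau)$, and for
$m\ge1$ we integrate (\ref{transport}) along $x+v\tau=$ const, with $a_m=0$ at
$\tau=-\tau_1$.
\item The order $m$ of Eq.~(\ref{coreeq}) is a system (\ref{system}), which
determines $U_m(\tau)$ and the two values $b_m(0,\tau)$.
\item From these values we get $b_m$ by integrating along $x-v\tau=$ const.
\item Eqs.~(\ref{cd}) give $c_m$ and $d_m$ after division by
$\cos k-\cos3k=4v^2\cos k\ne0$. They vanish on lead 2.
\end{enumerate}
In particular $b_0=r f(x-v\tau)$ on lead 1 and $b_0=s f(x-v\tau)$ on lead 2.

Each source term for $a_m$ contains a lower $a_j$ or one of its derivatives,
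and likewise for $b_m$. By induction, $a_m$ and each of its derivatives are
bounded by $C(\tau_1+|\tau|+|x|)^Ce^{-\mu|x+v\tau|}$. The same holds for $b_m$
with $x-v\tau$ in the exponent. The functions $c_m,d_m$ obey both bounds, and
$U_m$ obeys them with $x=0$.

We truncate all series after $m=3$. For $|t|\le t_1$ the function $\Psi$ then
solves Eq.~(\ref{dnls}) with a residual of norm $O_*(\ep^4)$, and
$\|\Psi\|_\infty^2\le C\ep$. Since $v\tau_1\ge\log^2\gamma$, all parts of
$\Psi$ other than $a$ are $O(\ep^\infty)$ at $t=-t_1$, and all parts other than
$b$ are $O(\ep^\infty)$ at $t=t_1$. By Poisson summation
${\cal K}=\ep^{1/2}+O(\ep^\infty)$. So, after removing a constant phase,
$\psi-\Psi=O(\ep^\infty)$ initially. As long as $\|\psi-\Psi\|^2\le\ep$ we have
\[
\frac d{dt}\|\psi-\Psi\|\le C\ep^2\|\psi-\Psi\|+O_*(\ep^4).
\]
Since $\ep^2t_1\to0$, Gronwall's inequality gives
\begin{equation}
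\|\psi(t)-\Psi(t)\|=O_*(\ep^3),\qquad |t|\le t_1 .
\label{close}
\end{equation}

\subsection{The second-order term}

We now compute $T(t_1)$. In this subsection $\simeq$ means equality up to
$O_*(\ep^3)$. Integrals in $\tau$ run over $[-\tau_1,\tau_1]$, and boundary
terms are $O(\ep^\infty)$.

Let $\Omega=i\partial_\tau$. The solution of $-\cos\kappa=E+\ep\Omega$ to second
order is
\[
\kappa=k+\frac{\ep\Omega}{v}-\frac{\cos k}{2v^3}\,\ep^2\Omega^2 .
\]
For a smooth function $h$, we let $h(\kappa)$ be the differential operator
obtained by expanding to order $\ep^2$. It is symmetric when $h$ is real. We
solve Eqs.~(\ref{transport}) for the $x$ derivatives and insert them in Taylor's
formula. With $a$ and $b$ on the right evaluated at $x=0$, this gives
\begin{equation}
\begin{aligned}
e^{-ik}a(\ep,\tau)&\simeq e^{-i\kappa}a
+\frac{i\lambda\ep^2}{v}e^{-ik}(|a|^2+2|b|^2)a,\\
e^{ik}b(\ep,\tau)&\simeq e^{i\kappa}b
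-\frac{i\lambda\ep^2}{v}e^{ik}(|b|^2+2|a|^2)b .
\end{aligned}
\label{shift}
\end{equation}

Let $\alpha(\tau)=a(0,\tau)$ on lead 1, and $\beta_\ell(\tau)=b(0,\tau)$ on lead
$\ell$. By (\ref{shift}), Eq.~(\ref{coreeq}) is the linear scattering problem at
momentum $\kappa$, with sources proportional to
$\lambda\ep^2|\alpha|^2\alpha$. Since (\ref{system}) has a unique solution at
each order,
\begin{equation}
(U,\beta_1,\beta_2)\simeq\big(u(\kappa),r(\kappa),s(\kappa)\big)\alpha
+\lambda\ep^2\,(Y,\nu_1,\nu_2)\,|\alpha|^2\alpha ,
\label{beta}
\end{equation}
where
\begin{equation}
(H_\core-E)Y-\tfrac12\sum_\ell(\nu_\ell e^{ik}+\sigma_\ell)e_\ell+|u|^2u=0,
\qquad Y(o_\ell)=\nu_\ell+\omega_\ell .
\label{Y}
\end{equation}
The constants come from (\ref{shift}) and from $c_0,d_0$:
\[
\omega_1=-\frac{\bar r+r^2}{4v^2\cos k},\qquad\omega_2=0,\qquad
\sigma_2=-\frac iv\,T_0\,s\,e^{ik},
\]
\[
\sigma_1=\frac iv\big[(1+2R_0)e^{-ik}-(2+R_0)re^{ik}\big]
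-\frac{\bar re^{-3ik}+r^2e^{3ik}}{4v^2\cos k}.
\]

We multiply (\ref{Y}) by $\tilde u$, without conjugation, and sum over the
core. Using $(H_\core-E)\tilde u=\frac12\sum_\ell\tilde u_{\ell,1}e_\ell$ and
(\ref{states}), we find that $\nu_1$ drops out and
\[
iv\,\nu_2=\sum_\core\tilde u|u|^2u+\tfrac12s\,(e^{ik}\omega_1-\sigma_1)
-\tfrac12(1+\tilde r)\sigma_2 .
\]
Here
\[
e^{ik}\omega_1-\sigma_1=-\frac iv\Big[(1+2R_0+\bar r)e^{-ik}-(2+R_0)re^{ik}
-\frac{r^2e^{2ik}}{2\cos k}\Big].
\]
Multiplying by $2\bar s/v$, taking the imaginary part and using
$T_0-1-2R_0=-3R_0$, we get, with $B$ as in (\ref{B}),
\begin{equation}
2\re(\bar s\nu_2)=B-\frac{T_0'}v\Big(\frac12+R_0\Big)
-\frac{3R_0T_0\cos k}{v^2}.
\label{nu}
\end{equation}

Next we convert amplitudes into masses. By (\ref{ab}), each of the waves
$ae^{-ikn}$ and $be^{ikn}$ solves a lattice Schr\"odinger equation with a real
potential, up to the truncation error. For a solution $z_n$ of such an equation,
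$\frac d{dt}\sum_{n\ge1}|z_n|^2=\im(\bar z_0z_1)$. During the collision the wave
$a$ loses mass one, and by (\ref{close}) the wave $b$ on lead 2 gains mass
$T(t_1)+O_*(\ep^3)$. Using (\ref{shift}), (\ref{beta}) and
$\int|\alpha|^4d\tau=I/v+O_*(\ep)$, we obtain
\begin{align}
1&\simeq\int\bar\alpha\,\sin\kappa\;\alpha\,d\tau
-\lambda\ep^2I\,(1+2R_0)\frac{\cos k}{v^2},\label{in}\\
T(t_1)&\simeq\int\bar\alpha\,\sin\kappa\;T_0(\kappa)\,\alpha\,d\tau
+\lambda\ep^2I\Big[2\re(\bar s\nu_2)-T_0^2\frac{\cos k}{v^2}\Big].\label{out}
\end{align}
The two integrals are related by the expansion
\begin{equation}
\sin\kappa\,\big[T_0(\kappa)-T_0\big]=T_0'\,\ep\Omega
+\Big(\frac{T_0''}{2v}+\frac{T_0'\cos k}{2v^2}\Big)\ep^2\Omega^2+\cdots,
\label{exp}
\end{equation}
so we need two moments of $\Omega$.

The second moment is $\int\bar\alpha\,\Omega^2\alpha\,d\tau=vK+O_*(\ep)$. The
first vanishes at leading order because $f$ is real, and so it involves $a_1$.
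With $y=-v\tau$, integration of (\ref{transport}) gives, up to $O(\ep^\infty)$,
\[
i\,a_1(0,\tau)=\Big(\frac yv-\tau_1\Big)
\Big[\tfrac12\cos k\,f''(y)-\lambda f(y)^3\Big]
+\frac{\lambda R_0}{v}\,f(y)\int_y^\infty f^2 .
\]
The last term is the phase which the incoming wave acquires while it crosses
its own reflection. Integrating by parts, we find, up to $O_*(\ep^2)$,
\[
\int\bar\alpha\,\Omega\alpha\,d\tau=2\ep\int f'\,ia_1\,dy
=\frac\ep v\Big[-\frac K2\cos k+\lambda I\Big(\frac12+R_0\Big)\Big].
\]
When these moments are inserted in (\ref{exp}), the terms in $K\cos k$ cancel:
\begin{equation}
\int\bar\alpha\,\sin\kappa\,\big[T_0(\kappa)-T_0\big]\alpha\,d\tau
\simeq\ep^2\Big[\frac K2T_0''
+\lambda I\,\frac{T_0'}v\Big(\frac12+R_0\Big)\Big].
\label{mom}
\end{equation}
We subtract $T_0$ times (\ref{in}) from (\ref{out}) and use (\ref{nu}) and
(\ref{mom}). The result is Eq.~(\ref{main}) at $t=t_1$.

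Formula (\ref{B}) can be written more compactly. On leads 1 and 2 the quantity
$\bar s\,\tilde u|u|^2u$ equals, respectively,
\[
T_0\big[1+2R_0+(2+R_0)re^{2ikn}+\bar re^{-2ikn}+r^2e^{4ikn}\big]
\quad\mbox{and}\quad T_0^2\big(1+\tilde re^{2ikn}\big).
\]
The constant terms are real, and the Abel sum of $\sum_{n\ge1}e^{iqn}$ is
$ie^{iq/2}/[2\sin(q/2)]$. The imaginary parts therefore sum to $v/2$ times the
last term of (\ref{B}), and
\begin{equation}
B=\frac{T_0'}{v}\Big(\frac12+R_0\Big)
+\frac2v\sum_j\im\big(\bar s\,\tilde u_j|u_j|^2u_j\big),
\label{Babel}
\end{equation}
with an Abel sum over the whole network. The summand does not depend on where
the origins of the leads are placed.

\subsection{Long times}

It remains to show that the masses of the leads change by $O_*(\ep^6)$ on
$t_1\le t\le\ep^{-4+\eta}$. We may assume $\eta\le1/2$. When working on one
lead, we write $\psi$ for the restriction of the solution to it, extended by
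zero to $n\le0$. We denote by $h(D)$ the operator which multiplies $e^{iqn}$ by
$h(q)$, and we set $E(q)=-\cos q$. Distances between momenta are taken modulo
$2\pi$.

\medskip\noindent{\em Observables.}
Fix $\delta>0$ such that $10\delta\le|2k-\pi|$ and $\sin q>v/2$ for
$|q-k|\le4\delta$. Fix an integer $J$ with $(J-1)\eta\ge6$, and let
$\delta_j=20^{\,j-J}\delta$. We use two families of smooth cutoffs with values in
$[0,1]$.
\begin{itemize}
\item For $0\le j\le J$, $g_j(q)$ is the square of a smooth function. It equals
1 for $|q-k|\le\delta_j/2$ and 0 for $|q-k|\ge\delta_j$.
\item For $0\le j\le J+1$, $\chi_j$ is nondecreasing and goes from 0 to 1. Its
derivative has compact support in an open interval $W_j\subset(0,v/2)$, and
$W_{j+1}$ lies entirely to the left of $W_j$. It acts as multiplication by
$\chi_j(n/t)$.
\end{itemize}
On each lead let
\[
\phi_j=g_j(D)\chi_j^2\psi,\qquad P_j=\langle\chi_j^2\psi,\phi_j\rangle .
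\]
Thus $P_j$ measures the mass which is far from the core and has momentum near
$k$. The remaining mass is
\begin{equation}
F_j=1-\sum_{\rm leads}P_j=\sum_\core|\psi|^2+\sum_{\rm leads}
\Big[\langle\psi,(1-\chi_j^4)\psi\rangle
+\langle\chi_j^2\psi,(1-g_j)\chi_j^2\psi\rangle\Big].
\label{F}
\end{equation}
All terms on the right are nonnegative. Hence the mass in the region
$n/t\in W_{j+1}$ is at most $F_j$, and
\begin{equation}
\|\psi-\phi_j\|\le2F_j^{1/2},\qquad\|\chi_{j+1}\psi-\phi_j\|\le3F_j^{1/2}.
\label{rest}
\end{equation}

At $t=t_1$ the packet $\ep^{1/2}e^{ikn}b(\ep n,\tau_1)$ has mass
$O(\ep^\infty)$ in $n\le vt_1/2$. By smoothness of $b$ and Poisson summation,
it also has mass $O(\ep^\infty)$ in $|q-k|\ge\delta_0/2$. So (\ref{close}) and
(\ref{F}) give
\begin{equation}
F_j(t_1)=O_*(\ep^6).
\label{F1}
\end{equation}
From now on we work on an interval $[t_1,t_*]$, with $t_*\le\ep^{-4+\eta}$, on
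which
\begin{equation}
F_J(t)\le\ep^5 .
\label{boot}
\end{equation}
We shall improve this bound, with constants independent of $t_*$.

For $\chi=\chi_{j+1}$, the function $w=\chi\psi$ solves on the whole line
\begin{equation}
i\partial_tw=E(D)w+\Lambda|w|^2w+G,\qquad
G=\Lambda(|\psi|^2-|w|^2)w+\big(i\partial_t\chi+[\chi,E(D)]\big)\psi .
\label{w}
\end{equation}
Only sites with $n/t\in W_{j+1}$ enter $G$, so that
\begin{equation}
\|G\|\le C\big(t^{-1}+\ep\min\{\|\psi\|_\infty^2,F_j\}\big)F_j^{1/2}.
\label{G}
\end{equation}

\medskip\noindent{\em Quartic forms.}
For a smooth function $\rho$ on the three-dimensional torus
$q_1+q_2=q_3+q_4$, and with $\hat w(q)=\sum_nw_ne^{-iqn}$, let
\[
Q_\rho(w_1,w_2,w_3,w_4)=\int\rho\;\hat w_1(q_1)\hat w_2(q_2)
\overline{\hat w_3(q_3)\hat w_4(q_4)}\;\frac{dq_1dq_2dq_3}{(2\pi)^3},
\]
and $Q_\rho(w)=Q_\rho(w,w,w,w)$. The Fourier series of $\rho$ converges
absolutely, and each of its terms gives a lattice sum of a product of
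translates of the four factors. Therefore
\begin{equation}
|Q_\rho|\le C\,\|w_1\|\,\|w_2\|\,\|w_3\|_\infty\|w_4\|_\infty ,
\label{holder}
\end{equation}
and the same holds for any other choice of the two factors measured in
$\ell^2$. For real $h$ we put $h^\#=h(q_1)+h(q_2)-h(q_3)-h(q_4)$. By
symmetrization, the cubic term of (\ref{w}) contributes to
$\frac d{dt}\langle w,h(D)w\rangle$ the amount
\begin{equation}
2\Lambda\im\langle h(D)w,|w|^2w\rangle=\tfrac i2\Lambda\,Q_{h^\#}(w).
\label{sym}
\end{equation}

\medskip\noindent{\em Step 1: the amplitude stays small.}
Let $\varpi(q)$ be real, smooth, periodic and equal to $q-k$ for
$|q-k|\le4\delta$. Put $M(q)=E(q)-E-v\varpi(q)$ and
\[
{\cal L}(w)=\langle w,M(D)w\rangle+\tfrac12\Lambda\sum_n|w_n|^4,\qquad
w=\chi_{J+1}\psi .
\]
Since $M=O(|q-k|^2)$, Eq.~(\ref{close}) gives ${\cal L}=O(\ep^2)$ at $t_1$.
For $G=0$, Eq.~(\ref{w}) conserves energy and mass. Hence
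\[
|d{\cal L}/dt|\le C\ep\,|Q_{\varpi^\#}(w)|+C\|G\| .
\]
The symbol $\varpi^\#$ vanishes when three of the momenta are within $\delta$ of
$k$. If we split $w=\phi_J+(w-\phi_J)$, every nonzero term therefore has at
least two factors $w-\phi_J$, and $|Q_{\varpi^\#}(w)|\le CF_J$. By (\ref{boot})
and (\ref{G}), $|d{\cal L}/dt|\le C(\ep^6+\ep^{5/2}/t)$. So
${\cal L}(w)=O(\ep^2)$ on $[t_1,t_*]$, and by (\ref{rest}) also
${\cal L}(\phi_J)=O(\ep^2)$.

Let $Z$ be the $\ell^2$ norm of the first difference of $e^{-ikn}\phi_J$, so
that $\|\phi_J\|_\infty^2\le2Z$. For $|q-k|\le\delta$ we have $M''=\cos q\ne0$.
There $M$ has a fixed sign and $|M|\ge|q-k|^2/C$. It follows that
$Z^2\le C\ep^2+C\ep Z$, whence $Z\le C\ep$. With (\ref{rest}) and (\ref{boot}),
\begin{equation}
\|\psi(t)\|_\infty^2\le C\ep .
\label{sup}
\end{equation}
Smooth multipliers have summable kernels, so the same bound holds for every
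$\phi_j$.

\medskip\noindent{\em Step 2: the linear motion is outward.}
Fix $j<J$ and write $g=g_{j+1}=h^2$, $\chi=\chi_{j+1}$, $\theta=\chi^2$ and
$w=\chi\psi$.

We call an operator an {\em error of order $m$} if, for every open
$W\supset{\rm supp}\,\chi'$, it equals $t^{-m}1_WX1_W+O(t^{-\infty})$ with $X$
bounded uniformly in $t$. Here $1_W$ is the indicator of $n/t\in W$. Its
expectation in $\psi$ is at most $Ct^{-m}F_j+O(t^{-\infty})$ in modulus. The
kernel $\check h(n-n')$ of a smooth multiplier decays faster than any power.
Thus errors keep their order when multiplied by smooth multipliers or by bounded
functions of $n$. Moreover, if $\varphi$ is smooth and $\varphi'$ is supported
in ${\rm supp}\,\chi'$, then $[h(D),\varphi(n/t)]$ is an error of order 1. This
follows from Schur's test applied to the kernel
$\check h(n-n')[\varphi(n'/t)-\varphi(n/t)]$.

The part of $dP_{j+1}/dt$ which does not contain $\Lambda$ is
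$2\re\langle\psi,\theta g\,(\partial_t\theta+i[E(D),\theta])\psi\rangle$. By
Taylor's formula,
$\partial_t\theta+i[E(D),\theta]=t^{-1}\theta'\,(\sin D-n/t)$ up to an error of
order 2. The function $\tilde h=h\sqrt{\sin q-v/2}$ is smooth. Up to an error of
order 1,
\[
\theta g\,\theta'\Big(\sin D-\frac nt\Big)
=\tilde h(D)\,\theta\theta'\,\tilde h(D)
+h(D)\,\theta\theta'\Big(\frac v2-\frac nt\Big)h(D),
\]
and the right-hand side is a nonnegative operator.

The part which contains $\Lambda$ is
$2\Lambda\im\langle\theta g\theta\psi,|\psi|^2\psi\rangle$, where
$\theta g\theta\psi=\chi^3gw+\chi^2[g,\chi]w$. The first term gives (\ref{sym})
for the multiplier $g$. The second contains an error of order 1 and is bounded
with the help of (\ref{sup}). Altogether,
\begin{equation}
\frac{dP_{j+1}}{dt}\ge\tfrac i2\Lambda\,Q_{g^\#}(w)
-C\big(t^{-2}+\ep^2t^{-1}\big)F_j-O(t^{-\infty}).
\label{dP}
\end{equation}

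\medskip\noindent{\em Step 3: removal of the quartic term.}
In the coordinates $q_1=q+y_1$, $q_2=q+y_2$, $q_3=q$, $q_4=q+y_1+y_2$ one has
\[
E^\#=-4\cos\frac{q_1+q_2}2\,\sin\frac{y_1}2\,\sin\frac{y_2}2 .
\]
The function $g^\#$ vanishes at $y_1=0$ and at $y_2=0$, so it is smoothly
divisible by the two sines. The zeros of $E^\#$ at $q_1+q_2=\pi$ are resonances
peculiar to the lattice, and we cut them out. Let $\zeta$ be a smooth real
function of $q_1+q_2$, equal to 1 near $\pi$ and supported within $\delta$ of
$\pi$. Then
\[
\rho=\frac{(1-\zeta)\,g^\#}{2E^\#}
\]
is smooth, and $Q_\rho(w)$ is real. The term $E(D)w$ of (\ref{w}) contributes
$-\frac i2\Lambda Q_{(1-\zeta)g^\#}(w)$ to the derivative of $\Lambda Q_\rho(w)$.
This cancels the quartic term of (\ref{dP}), except for
$\frac i2\Lambda Q_{\zeta g^\#}(w)$.

We call a factor {\em central} if its momenta lie within $3\delta_j$ of $k$.
Both $\phi_j$ and $|\phi_j|^2\phi_j$ are central. If three factors are central,
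the fourth momentum is within $9\delta_j<\delta_{j+1}/2$ of $k$. Then $g=1$ at
all four momenta, and $\rho=0$. So every nonzero term of $Q_\rho$ has at least
two factors which are not central, and in (\ref{holder}) we measure these in
$\ell^2$. Write $w=\phi_j+w'$, with $\|w'\|\le3F_j^{1/2}$. By (\ref{sup}),
\begin{equation}
|\Lambda Q_\rho(w)|\le C\ep^2F_j .
\label{Qsize}
\end{equation}

The other terms of (\ref{w}) are
$\Lambda|w|^2w+G=\Lambda|\phi_j|^2\phi_j+G'$. The first term on the right is
central and has supremum at most $C\ep^{5/2}$. By (\ref{G}) and (\ref{sup}),
$\|G'\|\le C(\ep^2+t^{-1})F_j^{1/2}$. The same rule bounds their contribution
to the derivative of $\Lambda Q_\rho(w)$ by
\begin{equation}
C\big(\ep^4+\ep^2t^{-1}\big)F_j .
\label{sextic}
\end{equation}

We turn to $Q_{\zeta g^\#}(w)$. On the support of $\zeta$, each of the pairs
$(q_1,q_2)$ and $(q_3,q_4)$ has a member farther than $4\delta$ from $k$, where
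$g=0$. So two factors $\phi_j$ cannot belong to the same pair. If they belong to
different pairs, then $g^\#=(1+0)-(1+0)=0$. Hence every nonzero term has at least
three factors $w'$.

Let $g_*$ be a smooth cutoff, equal to 1 within $2\delta$ of $k$ and to 0 beyond
$4\delta$. We split $w'=g_*(D)w'+w''$, where $w''=(1-g_*(D))w$. Terms without a
factor $w''$ vanish. Taylor's formula for $\chi$ expresses $\chi\,g_J(D)$, up to
any power of $1/t$, as a combination of the operators
$t^{-m}g_J^{(m)}(D)\chi^{(m)}$, and $1-g_*(D)$ annihilates each of them. So
$(1-g_*(D))\chi\phi_J=O(t^{-\infty})$. By (\ref{rest}) and (\ref{boot}),
$\|w''\|_\infty\le\|w''\|\le C\ep^{5/2}$. We measure one factor $w''$ in the
supremum norm and two other factors coming from $w'$ in $\ell^2$. This gives
\begin{equation}
|\Lambda Q_{\zeta g^\#}(w)|\le C\,\ep\cdot\ep^{5/2}\cdot F_j\cdot\ep^{1/2}
=C\ep^4F_j .
\label{res}
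\end{equation}

\medskip\noindent{\em Step 4: iteration.}
By (\ref{dP}), (\ref{sextic}) and (\ref{res}), on each lead
\[
\frac d{dt}\big[P_{j+1}+\Lambda Q_\rho(w)\big]\ge
-C\big(t^{-2}+\ep^2t^{-1}+\ep^4\big)F_j-O(t^{-\infty}).
\]
Let $S_j$ be the supremum of $F_j$ on $[t_1,t_*]$. We integrate, using
(\ref{Qsize}) and $\ep^{-1}\le t_1\le t_*\le\ep^{-4+\eta}$:
\begin{equation}
P_{j+1}(t)\ge P_{j+1}(t_1)-C\ep^\eta S_j-O(\ep^\infty).
\label{mono}
\end{equation}
Summing over the leads and using (\ref{F1}), we get
$S_{j+1}\le C\ep^\eta S_j+O_*(\ep^6)$. Since $S_0\le1$ and $(J-1)\eta\ge6$, both
$S_{J-1}$ and $S_J$ are $O_*(\ep^6)$. For small $\ep$ this is strictly better
than (\ref{boot}). By continuity we may therefore take $t_*=\ep^{-4+\eta}$.

The mass of a lead lies between $P_J$ and $P_J+F_J$. By (\ref{mono}) with
$j=J-1$, neither $R$ nor $T$ falls more than $O_*(\ep^6)$ below its value at
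$t_1$. Their sum is at most one, and it equals $1-O_*(\ep^6)$ at $t_1$. So both
stay within $O_*(\ep^6)$ of their values at $t_1$. This completes the proof of
the theorem.

\subsection{Loops, bubbles and separate links}

Three families are studied in \cite{source}: a path joining two neighbouring
sites (loop), $p$ parallel copies of one site of the chain (bubble), and one
pendant site at each of two chain sites (separate links). For all of them every
$k\ne\pi/2$ is regular. Indeed, an eigenvector with $0<|E|<1$ vanishes on the
leads and on the terminals. It then vanishes on every site whose neighbours are
all terminals, and the equation at $o_1$ propagates the zero along the remaining
path, if there is one. For the solitons of \cite{source} and every
$k\in(\pi/2,\pi)$ we thus have
\begin{equation}
T=T_0+\frac1{\gamma^2}\Big[\frac12T_0''+2|\cos k|\,B\Big]+O_*(\gamma^{-3}).
\label{gauss}
\end{equation}

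As an example we evaluate $B$ for the bubble. By (\ref{Babel}) we may count $n$
from its centre and keep only the $p$ inner sites in the sum of (\ref{B}). Then
\[
s=\frac{ip\sin k}{(p-1)\cos k+ip\sin k},\qquad r=\tilde r=s-1,
\]
and $u=\tilde u=s/p$ on the inner sites. This reproduces the value
$R_0=[1+(p/(p-1))^2\tan^2k]^{-1}$ of \cite{source}. Using
\[
T_0'=\frac{2R_0T_0}{v\cos k},\qquad
\im s=\frac{p-1}{p}\,T_0\cot k,\qquad
\re(re^{ik})=\Big(\frac{T_0}p-1\Big)\cos k,
\]
we get
\begin{equation}
B=\frac{T_0}{\sin^2k\,\cos k}\Big[\frac{R_0}2+2R_0^2
+\Big(\frac{p^2+2p-2}{p^4}\,T_0^2-1\Big)\cos^2k\Big].
\label{bubble}
\end{equation}
This vanishes for the plain chain, $p=1$. For $p\ge2$ the bracket in
(\ref{gauss}) is analytic in $k$ and tends to $-(1-1/p)^2$ as $k\to\pi/2$. It
is therefore nonzero except at isolated momenta, and the order $\gamma^{-2}$ of
the error of the linear approximation cannot be improved.

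For any graph, $B=0$ at a regular momentum of perfect reflection or perfect
transmission. In both cases $T_0'=0$. In the first case $s=0$. In the second,
$r=\tilde r=0$ and $\tilde u=s\bar u$, so that $\bar s\,\tilde u|u|^2u=|u|^4$ is
real. To order $\gamma^{-2}$, the loss of an ideal mirror or filter is thus
$K|T_0''|/(2\gamma^2)$, whatever the value of $\lambda$. This confirms the
explanation given in \cite{mfm}, where the residual transmission at a Fano
resonance is ascribed to the spectral width of the soliton.

The coefficient can also be compared with published continuum data. The
comparison is only a consistency check, since it exchanges two limits. For an
on-site energy $V_0$ at one site, $s=iv/(iv-V_0)$ and $r=\tilde r=s-1$. Take
$f={\rm sech}(y)/\sqrt2$ and $\lambda=-2$, so that $K=I=1/3$, and let $k\to0$ at
fixed $V_0/k$. Then $k^2B\to3R_0T_0(R_0-\frac12)$ and
$k^2T_0''\to2R_0T_0(4R_0-3)$. With $V=k\gamma$, Eq.~(\ref{main}) becomes
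\[
V^2\,(T_0-T)\approx\tfrac23R_0^2\,T_0 .
\]
For $V_0/k=0.6$, $1.0$ and $1.4$ the right-hand side is $0.0343$, $0.0833$ and
$0.0988$. The power laws fitted to simulations in Table 1 of \cite{hmz2},
evaluated at $V=10$, give $0.0346$, $0.0840$ and $0.0994$.

\section{Conclusions}

We have proved that the plane-wave formula gives the transmission of a wide
soliton through any finite inserted graph with an error of order $\gamma^{-2}$,
and we have computed this error. One part of it comes from the spread of
momenta in the soliton. The other comes from the nonlinearity, is a finite sum
over the linear scattering states, and vanishes at perfect reflection and
transmission. Once the collision is over, the two outgoing masses stay constant
within $O_*(\gamma^{-6})$ until times $\gamma^{4-\eta}$. This requires no
knowledge of how each outgoing wave splits into solitons and radiation.

The theorem is asymptotic at fixed $k$. It does not cover $k=\pi/2$, where the
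third harmonic is resonant, nor energies of embedded eigenvalues. It also makes
no claim about $t\to\infty$, the limit in which the continuum conjecture of
\cite{hmz} is posed. On the lattice that limit may be different, because moving
solitons are expected to radiate and slow down over exponentially long times
\cite{oxtoby}. Whether Eq.~(\ref{main}) persists up to such times is an open
question.

\end{document}
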